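\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbT}{\mathbb{T}}
\newcommand{\bbH}{\mathbb{H}}
\newcommand{\bbV}{\mathbb{V}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\calg}{\mathcal{G}}
\newcommand{\calh}{\mathcal{H}}
\newcommand{\calj}{\mathcal{J}}
\newcommand{\caln}{\mathcal{N}}
\newcommand{\calt}{\mathcal{T}}
\newcommand{\calw}{\mathcal{W}}
\newcommand{\sfp}{\mathsf{p}}
\newcommand{\sfq}{\mathsf{q}}
\newcommand{\sfr}{\mathsf{r}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\ol}{\overline}
\newcommand{\ul}{\underline}
\newcommand{\tod}{\overset{d}{\to}}
\newcommand{\toP}{\overset{P}{\to}}
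\newcommand{\tos}{\overset{d_s(\calg)}{\longrightarrow}}

\begin{document}

\title{A short proof of the limit theorem for penalized estimators
in non-identifiable models}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\it Summary}\quad
Yoshida and Yoshida found the limit distribution of penalized quasi-maximum
likelihood estimators in models that may be non-identifiable and may have true
values on the boundary. We give a shorter, self-contained proof of their theorem,
with the same hypotheses and conclusions. The main step is one inequality for the
penalty, valid on the whole parameter space. It says that the penalty saved by
leaving the parsimonious true value is at most linear in the map whose zeros are
the true values. The quasi-likelihood decreases quadratically in that map, so the
rates of all components follow at once, without a preliminary proof of
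consistency. The limit is then identified by weak convergence in a Euclidean
space. Convergence of random fields is not needed.

\section{Introduction}

This article aims at a short and self-contained proof of the main theorem of
Yoshida and Yoshida \cite[Theorem 3.1]{YY23}. That theorem describes the
asymptotic behavior of the penalized quasi-maximum likelihood estimator (PQMLE)
in a model with a nuisance parameter and possibly many true values, which may lie
on the boundary. We keep its full generality: random penalty weights, mixed rates,
non-conical local parameter sets, stable convergence, and the asymptotic
representation of the estimator.

For identifiable models, the Bridge penalty of Frank and Friedman \cite{FF93} was
analyzed by Knight and Fu \cite{KF00}, and the adaptive Lasso by Zou \cite{Zou06}.
Knight and Fu also noted that, if the true value is not unique, one may estimate
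the true value of least penalty. Yoshida and Yoshida \cite{YY23} made this into a
general theorem, and theirs is the only proof of it that we know. It follows the
scheme of Ibragimov and Khas'minskii \cite{IK81}. The tail of the local random
field is estimated separately on four regions, using a finite covering with
calibrated radii, a comparison lemma for the penalty, and several iterated limits.
The field is then approximated by one that converges stably in a space of
continuous functions, and a limit theorem from the companion paper \cite{YY22} is
invoked.

Our argument rests on a single inequality. The true values are the zeros of a map
$h(\theta,\tau)$. If $x$ denotes the normalized size of $h(\theta,\tau)$, the
quasi-log likelihood ratio is by assumption at most $O_P(1)x-cx^2$ with $c>0$.
Let $E_T$ be the penalty, $\theta^*$ the target value, and $S_T$ the part of $E_T$
charged to the coordinates that vanish at $\theta^*$. We show that, with
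probability as close to one as we like,
\begin{equation}\label{idea}
E_T(\theta^*)-E_T(\theta)\ \le\ O_P(1)\,x-\epsilon S_T(\theta)
\end{equation}
on the whole parameter space, for some $\epsilon>0$. At the estimator, the sum of
these two bounds is nonnegative. Hence $x$ and $S_T$ are bounded in probability
there, which gives the rate of every component. On the resulting scale the
criterion is asymptotically a fixed function of finitely many random coefficients,
so only Euclidean weak convergence remains.

The simplest example in \cite{YY23} shows what (\ref{idea}) means. A counting
process has intensity $g+\alpha e^{\beta X_t}$ with $g,\alpha\ge0$, and the true
intensity is a constant $g^*>0$. Here $\theta=(g,\alpha)$, $\theta^*=(g^*,0)$,
$\tau=\beta$, $h=(g+\alpha-g^*,\alpha\beta)$ and $x=\sqrt T|h|$. Take
$E_T=T^{\gamma}(\kappa_g g^q+\kappa_\alpha\alpha^q)$ with $0<q<2\gamma\le1$ and
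$0\le\kappa_g<\kappa_\alpha$. By concavity,
\[
(g^*)^q\ \le\ (g+\alpha)^q+(g^*)^{q-1}|g+\alpha-g^*|
\ \le\ g^q+\alpha^q+(g^*)^{q-1}|h|.
\]
Therefore
\[
E_T(\theta^*)-E_T(\theta)\ \le\
\kappa_g(g^*)^{q-1}T^{\gamma}|h|-(\kappa_\alpha-\kappa_g)T^{\gamma}\alpha^q ,
\]
which is (\ref{idea}) with $\epsilon=1-\kappa_g/\kappa_\alpha$.

Inequalities of the type (\ref{idea}) are known in the theory of inverse problems
as variational source conditions; see Hofmann et al.\ \cite{HKPS07}. The way we
derive rates from (\ref{idea}) is that of Grasmair, Haltmeier and Scherzer
\cite{GHS08}, and Grasmair \cite{Gra10} has a deterministic linear rate for
non-convex penalties and linear operators. Our observation is that the conditions
of \cite{YY23} imply such an inequality globally. Its verification reuses three
ideas from their proof: the local version of the bound (\ref{errorbound}), the
absorption of the inactive coordinates into their own penalty, and the comparison
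of penalties up to a factor close to one. The local expansion is also theirs. Our
last step is a variant of the argmax theorem for converging sets, for which see
van der Vaart \cite[Corollary 5.58]{vdV98}, Cox \cite{Cox22} and \cite{YY22}. We
prove the variant directly. As in Ferger \cite{Fer04}, the limit law is bounded by
the probability that the set of maximizers meets a given set.

Section \ref{prelim} fixes notation and states the argmax proposition. Section
\ref{main} contains the conditions and the theorem, and Section \ref{proofs}
contains all the proofs. The selection consistency theorem and the two
applications in \cite{YY23} are separate results and are not revisited.

\section{Preliminary}\label{prelim}

Random variables are defined on $(\Omega,\mathcal F,P)$, and $\calg$ is a
sub-$\sigma$-field of $\mathcal F$. Limits and the symbols $O_P$, $o_P$ refer to
$T\to\infty$ in a set $\bbT\subset\bbR$ that is unbounded above. We write
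$|\cdot|$ for the Euclidean norm of vectors and matrices, $v[u]$ for the inner
product, and $A[u^{\otimes2}]$ for the quadratic form of a matrix $A$.

Besides Slutsky's lemma, we use three textbook facts about random vectors
\cite[Chapter 2]{vdV98}. A sequence that is $O_P(1)$ has a subsequence converging
in distribution (Prohorov). If $W_n\tod W$, then
$P[W\in F]\ge\varlimsup_n P[W_n\in F]$ for closed $F$ (portmanteau). Convergence in
distribution is equivalent to pointwise convergence of the characteristic
functions to that of the limit (L\'evy).

Stable convergence $W_T\tos W$ means that $E[\zeta f(W_T)]\to E[\zeta f(W)]$
whenever $f$ is bounded and continuous and $\zeta$ is bounded and
$\calg$-measurable. Taking characteristic functions, we see that it implies
\begin{equation}\label{joint}
(W',W_T)\tod(W',W)\qquad\text{for every $\calg$-measurable random vector $W'$.}
\end{equation}

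Given non-empty sets $U_T\subset\bbR^\sfp$, put
\begin{equation}\label{U}
U=\big\{u\in\bbR^\sfp;\ \mathrm{dist}(u,U_T)\to0\big\},\qquad
F_N=\ol{\bigcup_{T\ge N}U_T}\quad(N=1,2,\dots).
\end{equation}
The set $U$ is the one defined in \cite{YY23}, whose labels for the conditions we
retain.
\begin{description}
\item[{[A3]}] $\bigcap_{N\ge1}F_N\subset U$.
\end{description}
Clearly $U\subset F_N$ for every $N$. So under [A3] the set $U=\bigcap_NF_N$ is
closed.

\begin{proposition}\label{argmax}
Assume {\rm[A3]}. Let $\Phi:\bbR^m\times\bbR^\sfp\to\bbR$ be continuous, let
$Y_T\tod Y$ in $\bbR^m$, and let $\hat u$ be a random vector which is almost surely
the unique maximizer of $\Phi(Y,\cdot)$ on $U$. Suppose that $z_T=O_P(1)$ takes
values in $U_T\cup U$ and that
\begin{equation}\label{nearmax}
\Phi(Y_T,z_T)\ \ge\ \Phi(Y_T,w)-o_P(1)\qquad\text{for each fixed }w\in U .
\end{equation}
Then $(Y_T,z_T)\tod(Y,\hat u)$.
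\end{proposition}

The vector $Y_T$ may contain coordinates on which $\Phi$ does not depend. This
will give both stable convergence and the asymptotic representation.

\section{Penalized estimation without identifiability}\label{main}

\subsection{Settings}

The parameter of interest $\theta$ and the nuisance parameter $\tau$ range over
compact sets $\Theta\subset\bbR^\sfp$ and $\calt\subset\bbR^\sfq$. Put
$\Xi=\Theta\times\calt$. A continuous map $h:\Xi\to\bbR^\sfr$ determines the set
of true values
\[
\Theta^*=\big\{\theta\in\Theta;\ h(\theta,\tau)=0\text{ for some }\tau\in\calt\big\},
\]
in which we fix a point $\theta^*$. The penalized coordinates form a set
$\calj\subset\{1,\dots,\sfp\}$. It splits into
$\calj_1=\{j\in\calj;\,\theta_j^*\ne0\}$ and
$\calj_0=\{j\in\calj;\,\theta_j^*=0\}$, either of which may be empty. The letter
$i$ always runs over $\calj_1$, and $k$ over $\calj_0$. We number the coordinates
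so that $\calj_0=\{\sfp_1+1,\dots,\sfp\}$, and split any $x\in\bbR^\sfp$ as
$(\ol x,\ul x)\in\bbR^{\sfp_1}\times\bbR^{\sfp-\sfp_1}$.

The criterion is
\[
\bbH_T(\theta,\tau)=\calh_T(\theta,\tau)-E_T(\theta)-s_T(\tau),\qquad
E_T(\theta)=\sum_{j\in\calj}\xi_{j,T}\,p_j(\theta_j).
\]
The weights $\xi_{j,T}\ge0$ are random, and $s_T\ge0$ is a continuous random
field. Each $p_j:\bbR\to[0,\infty)$ is non-random and continuous, is positive and
of class $C^1$ off the origin, and equals $|x|^{q_j}$ for $|x|\le\delta_0$, where
$0<q_j\le1$ and $\delta_0>0$. The random field $\calh_T$ takes values in
$\bbR\cup\{-\infty\}$ and is finite on $\{\theta^*\}\times\calt$, and
$\exp\{\calh_T(\theta,\tau)-\calh_T(\theta^*,\tau)\}$ is continuous on $\Xi$.

Smoothness is required only near $\theta^*$. There is a bounded open set
$\caln\subset\bbR^\sfp$ such that $\ol\caln$ contains a neighborhood of $\theta^*$
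in $\Theta$, and $\theta^*+t(\theta-\theta^*)\in\caln$ whenever $\theta\in\caln$
and $0<t\le1$. The restriction of $\calh_T$ to $(\ol\caln\cap\Theta)\times\calt$
extends to a real-valued continuous random field on $\ol\caln\times\calt$. For
each $\tau$, this extension is of class $C^2$ in $\theta\in\caln$, with
derivatives that extend continuously to $\ol\caln$.

Let $\hat\tau_T$ be any $\calt$-valued random variable. The PQMLE $\hat\theta_T$ is
any $\Theta$-valued random variable that maximizes $\bbH_T(\cdot,\hat\tau_T)$ on
$\Theta$ with probability tending to one.

\subsection{Limit theorem for the PQMLE}

Let $\fa_T=\mathrm{diag}(\fa_{1,T},\dots,\fa_{\sfr,T})$ and $\fb_T$ be non-random,
with $\fa_{j,T}>0$, $\fa_{j,T}\to0$ and, for a constant $C_0\ge1$,
\begin{equation}\label{bT}
C_0^{-1}\fb_T\ \le\ \fa_{j,T}^{-2}\ \le\ C_0\fb_T\qquad(j=1,\dots,\sfr).
\end{equation}
Given constants $\rho_k>1$, let $a_T$ be the $\sfp\times\sfp$ diagonal matrix with
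entries $\fa_{j,T}$ for $j\le\sfp_1$ and $\fb_T^{-\rho_k/2}$ for $k\in\calj_0$.
(As in \cite{YY23}, this presupposes $\sfp_1\le\sfr$.) Put
\begin{gather*}
\hat u_T=a_T^{-1}(\hat\theta_T-\theta^*),\qquad U_T=a_T^{-1}(\Theta-\theta^*),\\
\Delta_T(\tau)=a_T\partial_\theta\calh_T(\theta^*,\tau),\qquad
c_{i,T}=\fa_{i,T}\xi_{i,T},\qquad d_{k,T}=\fb_T^{-q_k\rho_k/2}\xi_{k,T},
\end{gather*}
and define $U$ by (\ref{U}). The conditions of \cite{YY23} are as follows.

\begin{description}
\item[{[H1]}] For all $T$ and all $(\theta,\tau)\in\Xi$, with
$z=\fa_T^{-1}h(\theta,\tau)$,
\[
\calh_T(\theta,\tau)-\calh_T(\theta^*,\tau)\ \le\
K_T(\theta,\tau)[z]-\frac12\big\{G(\theta,\tau)+r_T(\theta,\tau)\big\}[z^{\otimes2}].
\]
Here $K_T$, $G$, $r_T$ are continuous random fields on $\Xi$ such that
$\sup_\Xi|K_T|=O_P(1)$, $\sup_\Xi|r_T|=o_P(1)$, and almost surely $G$ is positive
definite at every point.

\item[{[H2]}] The only $\theta\in\Theta^*$ with $\ul\theta=0$ is $\theta^*$. In
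addition, there are an open ball $\calw$ centered at $\theta^*$, an extension of
$h$ to $\calw\times\calt$, and constants $C,\epsilon_0>0$ such that, on
$(\calw\cap\Theta)\times\calt$,
\[
|h(\theta,\tau)-h(\ol\theta,0,\tau)|\le C|\ul\theta|,\qquad
|h(\ol\theta,0,\tau)|\ge\epsilon_0|\ol\theta-\ol\theta^*|.
\]

\item[{[H3]}] For each $\delta>0$, with
$D_\delta=\{\theta\in\Theta^*;\,|\theta-\theta^*|\ge\delta\}$ and
$\inf\emptyset=\infty$,
\[
\varlimsup_{\epsilon\to+0}\ \varlimsup_{T\to\infty}
P\Big[E_T(\theta^*)\ge(1-\epsilon)\inf_{D_\delta}E_T\Big]=0 .
\]

\item[{[H4]}] For all $i$ and $k$, the ratio $\xi_{i,T}/\xi_{k,T}$ (read as
$\infty$ if $\xi_{k,T}=0$) is $O_P(1)$ if $q_k<1$, and $o_P(1)$ if $q_k=1$.

\item[{[H5]}] There are a point $\tau_0\in\calt$, a random vector $\ol\Delta$ in
$\bbR^{\sfp_1}$, a $\calg$-measurable $\sfp_1\times\sfp_1$ random matrix
$\ol\Gamma$, and random variables $c_i\ge0$, $d_k>0$ such that
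\begin{gather*}
\sup_{\tau\in\calt}|\Delta_T(\tau)-\Delta_T(\tau_0)|\toP0,\\
\big(\Delta_T(\tau_0),(c_{i,T})_i,(d_{k,T})_k\big)\tos
\big((\ol\Delta,0),(c_i)_i,(d_k)_k\big),
\end{gather*}
and, for each $R>0$,
\[
\sup_{\substack{(\theta,\tau)\in\ol\caln\times\calt\\ |a_T^{-1}(\theta-\theta^*)|\le R}}
\bigg|a_T\partial_\theta^2\calh_T(\theta,\tau)a_T+
\begin{pmatrix}\ol\Gamma&O\\O&O\end{pmatrix}\bigg|\toP0 .
\]
\end{description}

We collect the random coefficients in the finite-dimensional vectors
\[
Y=\big(\ol\Delta,\ol\Gamma,(c_i)_i,(d_k)_k\big),\qquad
Y_T=\big(\ol{\Delta_T(\hat\tau_T)},\ol\Gamma,(c_{i,T})_i,(d_{k,T})_k\big).
\]
For $y=\big(\Delta,\Gamma,(\gamma_i)_i,(\gamma_k)_k\big)$ and $u\in\bbR^\sfp$,
define the jointly continuous function
\[
\Phi(y,u)=\Delta[\ol u]-\frac12\Gamma[\ol u^{\otimes2}]
-\sum_i\gamma_i\,p_i'(\theta_i^*)u_i-\sum_k\gamma_k|u_k|^{q_k}.
\]
The random fields of \cite{YY23} are $\bbZ=\exp\Phi(Y,\cdot)$ and
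$\bbV_T=\exp\Phi(Y_T,\cdot)$.

\begin{description}
\item[{[A4]}] Some $U$-valued random variable $\hat u$ is almost surely the unique
maximizer of $\bbZ$ on $U$.
\item[{[A5]}] There is a tight family of $U$-valued random variables $\hat v_T$,
defined for large $T$, such that $\hat v_T$ almost surely maximizes $\bbV_T$ on $U$.
\end{description}

\begin{theorem}[Yoshida and Yoshida \cite{YY23}]\label{thm}
Under {\rm[H1]--[H5]}, {\rm[A3]} and {\rm[A4]},
\[
\hat u_T\tos\hat u .
\]
If {\rm[A5]} holds as well, then $\hat u_T-\hat v_T=o_P(1)$.
\end{theorem}

\begin{remark}
(i) The proof below also covers estimators that maximize
$\bbH_T(\cdot,\hat\tau_T)$ only up to an error $o_P(1)$. Maximality is used in
(\ref{sum}) and in Step 3, and such an error is harmless in both places.

(ii) The case $q_k=1$ of [H4] follows from [H5], which gives
$\xi_{i,T}/\xi_{k,T}=O_P(\fb_T^{(1-\rho_k)/2})$.
\end{remark}

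\section{Proof of Theorem \ref{thm} and Proposition \ref{argmax}}\label{proofs}

We begin with the precise form of (\ref{idea}), in which the quasi-likelihood
plays no part. Put
\[
\sigma_T=\sum_i\xi_{i,T},\qquad S_T(\theta)=\sum_k\xi_{k,T}\,p_k(\theta_k),\qquad
\|\ul\theta\|=\sum_k|\theta_k| .
\]

\begin{lemma}\label{key}
Assume {\rm[H2]--[H4]}.
\begin{description}
\item[(a)] There is a constant $L$ such that
\begin{equation}\label{errorbound}
|\ol\theta-\ol\theta^*|\ \le\ L\big(|h(\theta,\tau)|+\|\ul\theta\|\big)
\qquad\text{on }\Xi .
\end{equation}
\item[(b)] For each $\eta>0$ there are constants $\epsilon,M>0$ such that, for all
large $T$, with probability at least $1-\eta$,
\begin{equation}\label{source}
E_T(\theta^*)-E_T(\theta)\ \le\ M\sigma_T|h(\theta,\tau)|-\epsilon S_T(\theta)
\qquad\text{on }\Xi .
\end{equation}
\end{description}
\end{lemma}

\begin{proof}
(a) For $\theta\in\calw$, combine the two inequalities in [H2]. On the compact set
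$(\Theta\setminus\calw)\times\calt$, the continuous function $|h|+\|\ul\theta\|$
has no zero by the first part of [H2]. So it is bounded away from zero there, while
the left-hand side of (\ref{errorbound}) is bounded.

(b) Since $p_i$ is continuous and is differentiable at $\theta_i^*$, the difference
quotient $\{p_i(\theta_i)-p_i(\theta_i^*)\}/(\theta_i-\theta_i^*)$ is bounded on
$\Theta$. By (a), there is therefore a constant $L_1>0$ such that
\begin{equation}\label{crude}
E_T(\theta^*)-E_T(\theta)\ \le\
L_1\sigma_T\big(|h(\theta,\tau)|+\|\ul\theta\|\big)-S_T(\theta)
\qquad\text{on }\Xi .
\end{equation}
Choose first $\delta\in(0,\delta_0]$ by [H4], and then $\epsilon\in(0,1/2)$ by
[H3], so that each of the events
\begin{align}
L_1\sigma_T\,\delta^{1-q_k}&\le\tfrac12\,\xi_{k,T}
&&\text{for all }k\in\calj_0,\label{ev1}\\
E_T(\theta^*)&\le(1-\epsilon)^2E_T(\theta^\dagger)
&&\text{for all }\theta^\dagger\in D_\delta\label{ev2}
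\end{align}
has probability at least $1-\eta/2$ for large $T$. We argue on their intersection.
Let
\[
V=\bigcup_{\theta^\dagger\in D_\delta}
\big\{\theta;\ p_j(\theta_j)>(1-\epsilon)p_j(\theta_j^\dagger)
\text{ for all $j\in\calj$ with }\theta_j^\dagger\ne0\big\}.
\]
This is a non-random open set containing $D_\delta$.

If $|\theta-\theta^*|<\delta$, then $|\theta_k|\le\delta^{1-q_k}p_k(\theta_k)$, so
$L_1\sigma_T\|\ul\theta\|\le S_T(\theta)/2$ by (\ref{ev1}). Thus (\ref{crude}) gives
(\ref{source}) for any $M\ge L_1$.

If $\theta\in V$, then $E_T(\theta)\ge(1-\epsilon)E_T(\theta^\dagger)$ for some
$\theta^\dagger\in D_\delta$, whatever the weights are. By (\ref{ev2}),
$E_T(\theta^*)-E_T(\theta)\le-\epsilon E_T(\theta)\le-\epsilon S_T(\theta)$.

The remaining points of $\Xi$ form a non-random compact set on which $h$ has no
zero. On it, $\|\ul\theta\|\le L_2|h(\theta,\tau)|$ for a constant $L_2\ge0$, and
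(\ref{crude}) gives (\ref{source}) with $M=L_1(1+L_2)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm}]
{\it Step 1: $\hat u_T=O_P(1)$.} Put
$x_T=|\fa_T^{-1}h(\hat\theta_T,\hat\tau_T)|$. By (\ref{bT}) and [H5],
\begin{equation}\label{orders}
|h(\hat\theta_T,\hat\tau_T)|\le(C_0/\fb_T)^{1/2}x_T,\qquad
\sigma_T=O_P(\fb_T^{1/2}),\qquad d_{k,T}^{-1}=O_P(1).
\end{equation}
Let $\lambda$ be the minimum of $G(\theta,\tau)[v^{\otimes2}]$ over
$(\theta,\tau)\in\Xi$ and $|v|=1$. It is almost surely positive, so
$\sup_\Xi|r_T|\le\lambda/2$ with probability tending to one. Fix $\eta>0$ and add
(\ref{source}) to the inequality in [H1]. With probability at least $1-\eta-o(1)$,
\begin{equation}\label{sum}
0\ \le\ \bbH_T(\hat\theta_T,\hat\tau_T)-\bbH_T(\theta^*,\hat\tau_T)
\ \le\ A_Tx_T-\frac\lambda4x_T^2-\epsilon S_T(\hat\theta_T),
\end{equation}
where $A_T=\sup_\Xi|K_T|+M\sigma_T(C_0/\fb_T)^{1/2}=O_P(1)$. On this event,
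$x_T\le4A_T/\lambda$ and $S_T(\hat\theta_T)\le A_T^2/(\epsilon\lambda)$. As $\eta$
is arbitrary, $x_T$ and $S_T(\hat\theta_T)$ are $O_P(1)$.

Since $\Theta$ is compact, $|\theta_k|^{q_k}\le L_3\,p_k(\theta_k)$ on $\Theta$ for
a constant $L_3$. Hence
\[
d_{k,T}|\hat u_{k,T}|^{q_k}=\xi_{k,T}|\hat\theta_{k,T}|^{q_k}
\le L_3S_T(\hat\theta_T),
\]
and $\hat u_{k,T}=O_P(1)$ by (\ref{orders}). In particular
$\hat\theta_{k,T}=O_P(\fb_T^{-1/2})$, because $\rho_k>1$. Now (\ref{errorbound}) and
(\ref{orders}) show that the first $\sfp_1$ coordinates of $\hat\theta_T-\theta^*$
are $O_P(\fb_T^{-1/2})$ too. By (\ref{bT}), $\hat u_T=O_P(1)$.

\medskip\noindent
{\it Step 2: local expansion.} Let $w_T=O_P(1)$ take values in $U_T$, and put
$\theta_T=\theta^*+a_Tw_T$. With probability tending to one, $\theta_T\in\ol\caln$
and $|\theta_{k,T}|\le\delta_0$ for all $k$. Taylor's formula along segments from
$\theta^*$ holds on $\caln$, and so on $\ol\caln$ by continuity. With [H5], it gives
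\begin{align*}
&\calh_T(\theta_T,\hat\tau_T)-\calh_T(\theta^*,\hat\tau_T)\\
&\quad=\Delta_T(\hat\tau_T)[w_T]+\int_0^1(1-t)
\big\{a_T\partial_\theta^2\calh_T(\theta^*+ta_Tw_T,\hat\tau_T)a_T\big\}
[w_T^{\otimes2}]\,dt\\
&\quad=\ol{\Delta_T(\hat\tau_T)}[\ol w_T]
-\frac12\ol\Gamma[\ol w_T^{\otimes2}]+o_P(1).
\end{align*}
Since $p_i$ is differentiable at $\theta_i^*$ and $c_{i,T}=O_P(1)$,
\[
E_T(\theta_T)-E_T(\theta^*)=\sum_ic_{i,T}\,p_i'(\theta_i^*)w_{i,T}
+\sum_kd_{k,T}|w_{k,T}|^{q_k}+o_P(1).
\]
Subtracting, we obtain
\begin{equation}\label{expansion}
\bbH_T(\theta^*+a_Tw_T,\hat\tau_T)-\bbH_T(\theta^*,\hat\tau_T)
=\Phi(Y_T,w_T)+o_P(1).
\end{equation}

\medskip\noindent
{\it Step 3: the limit.} Let $\zeta$ be bounded and $\calg$-measurable. By [H5],
(\ref{joint}) and Slutsky's lemma, $(\zeta,Y_T)\tod(\zeta,Y)$. Given $w\in U$, take
non-random $w_T\in U_T$ with $w_T\to w$. Apply (\ref{expansion}) to $\hat u_T$ and
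to $w_T$. The maximality of $\hat\theta_T$ yields
\[
\Phi(Y_T,\hat u_T)\ \ge\ \Phi(Y_T,w_T)-o_P(1)\ =\ \Phi(Y_T,w)-o_P(1),
\]
where the equality holds because $\Phi$ is continuous and $Y_T=O_P(1)$. So
$z_T=\hat u_T$ satisfies (\ref{nearmax}). Proposition \ref{argmax}, with
$(\zeta,Y_T)$ in place of $Y_T$, gives $(\zeta,\hat u_T)\tod(\zeta,\hat u)$. As
$\zeta$ is bounded, $E[\zeta f(\hat u_T)]\to E[\zeta f(\hat u)]$ for every bounded
continuous $f$. This is the first assertion.

Under [A5], the proposition applies to $z_T=\hat v_T$ and gives
$(Y_T,\hat v_T)\tod(Y,\hat u)$. Apply it once more, with this pair in place of $Y_T$
and with $z_T=\hat u_T$. We get $(\hat v_T,\hat u_T)\tod(\hat u,\hat u)$, and hence
$\hat u_T-\hat v_T=o_P(1)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{argmax}]
Let $\nu$ be the law of $(Y,\hat u)$. By Prohorov's theorem, it suffices to show
that any weak limit $\mu$ of the laws of $(Y_T,z_T)$ along a sequence
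$T_n\to\infty$ equals $\nu$. The first marginal of $\mu$ is the law of $Y$.

For $N\ge1$ and $w\in U$, the portmanteau theorem gives $\mu$-measure one to each
of the closed sets
\[
\bbR^m\times F_N\qquad\text{and}\qquad
\big\{(y,u);\ \Phi(y,u)\ge\Phi(y,w)-1/N\big\}.
\]
Intersect these sets over all $N$ and over a countable dense set of points $w$ in
$U$. By [A3] and the continuity of $\Phi$, the intersection is the closed set
\[
\Lambda=\big\{(y,u)\in\bbR^m\times U;\ u\text{ maximizes }\Phi(y,\cdot)
\text{ on }U\big\}.
\]
Thus $\mu(\Lambda)=1$.

Let $B\subset\bbR^m\times\bbR^\sfp$ be compact, and let $B'$ be the projection of
$B\cap\Lambda$ on $\bbR^m$, which is also compact. If $Y\in B'$, then $(Y,u)\in B$
for some maximizer $u$ of $\Phi(Y,\cdot)$ on $U$. Outside a null set, this
maximizer is $\hat u$. Therefore
\[
\mu(B)=\mu(B\cap\Lambda)\le\mu(B'\times\bbR^\sfp)=P[Y\in B']\le\nu(B).
\]
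By inner regularity, $\mu\le\nu$ on all Borel sets. Both are probability measures,
so $\mu=\nu$.
\end{proof}

\end{document}
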